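# Central measures on Euler graphs of every dimension, and the exact range of unique fully supported ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frick and Petersen proved that the Euler adic transformation has exactly one fully supported ergodic measure. We study a family of Euler graphs in every dimension which, in dimension two, contains all graphs with positive affine edge multiplicities. Under negative reinforcement we classify all ergodic central measures. For the whole family we determine exactly when the Frick–Petersen conclusion holds, and find a sharp threshold. We also extend their theorem to nonlinear urns.

## 1. Introduction

### Setting

Fix $d\ge2$ and real numbers $c_i>0$ and $\alpha_i,\beta_i\ge0$, indexed by *colours* $i\in[d]$. For $x\in\mathbb N_0^d$ put $|x|=\sum_i x_i$, and give the edge $x\to x+e_i$ the weight
$$w_i(x)=c_i+\alpha_ix_i+\beta_i(|x|-x_i)=c_i+\beta_i|x|-\kappa_ix_i,\qquad \kappa_i:=\beta_i-\alpha_i. \tag{1}$$
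For $\omega\in[d]^{\mathbb N}$ let $X_n=e_{\omega_1}+\dots+e_{\omega_n}$ and $W_n(\omega)=\prod_{l\le n}w_{\omega_l}(X_{l-1})$. A probability measure $\mu$ on $[d]^{\mathbb N}$ is *central* if its cylinder probabilities have the form
$$\mu[\omega_1\dots\omega_n]=W_n(\omega)\,\phi(X_n).$$
The functions $\phi$ that occur are the nonnegative functions with $\phi(0)=1$ that are *harmonic*: $\phi(x)=\sum_iw_i(x)\phi(x+e_i)$. Extreme central measures are called *ergodic*.

If the weights are integers, read $w_i(x)$ as a number of parallel edges, and give mass $\phi(x)$ to each edge path ending at $x$. This identifies central measures with invariant measures of the adic transformation, preserving ergodicity and full support. The Euler graph is the case $d=2$, $c_i=\beta_i=1$, $\alpha_i=0$.

### Previous results

- Bailey, Keane, Petersen and Salama [BKPS] proved that the symmetric measure on the Euler graph is ergodic. Frick and Petersen [FP] proved that it is the only fully supported ergodic measure. Another proof is in [PV].
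- Gnedin and Olshanski [GO] found all ergodic measures on the Euler graph. Gnedin [G, Prop. 12] did the same for $w_1=x_2+a$, $w_2=x_1+b$. There are two sequences of measures supported on strips, and one fully supported measure.
- Strasser [S] proved uniqueness of the fully supported ergodic measure for generalised Euler graphs whose path counts have closed forms. I know [S] only through its abstract, and claim no novelty for the instances of uniqueness that it covers.
- The other solved cases of (1) known to me are those equivalent to de Finetti's theorem or to Stirling triangles, in which one of two weights is constant [GP, G].

These results use formulas or bijections for path counts, or the ordering of paths in the plane. The proofs below use neither.

### New results

When $\kappa_i>0$ put $b_i=\beta_i/\kappa_i\ge1$, and write $b_S=\sum_{i\in S}b_i$. Note that $b_i<2$ if and only if $\beta_i>2\alpha_i$.

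**Theorem A (classification).** *Suppose $\beta_i>\alpha_i$ for all $i$. For each nonempty $S\subseteq[d]$ define a scale $g_S$ and a parameter set $\Xi_S$ by the following table.*

| Case | $g_S(n)$ | $\Xi_S$ |
|---|---|---|
| $b_S<2$ | $1$ | $\mathbb N_0^{[d]\setminus S}$ |
| $b_S=2$ | $\log n$ | $[0,\infty)^{[d]\setminus S}$ |
| $b_S>2$ | $n^{(b_S-2)/(b_S-1)}$ | $[0,\infty)^{[d]\setminus S}$ |

*For every $S$ and $\xi\in\Xi_S$ there is exactly one central measure $\mu_{S,\xi}$ under which, almost surely,*
$$\frac{X_{n,i}}n\to\frac{b_i}{b_S}\quad(i\in S),\qquad \frac{X_{n,j}}{g_S(n)}\to\xi_j\quad(j\notin S).$$
*These are precisely the ergodic central measures.*

The choice $S=[d]$ gives the urn process whose transition probabilities are proportional to $w_i/\kappa_i$. It is therefore the only central measure under which every colour almost surely has positive upper density. The next theorem shows when full support suffices to single it out.

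**Theorem B (exact range of uniqueness).** *Let the parameters in (1) be arbitrary, and let $J=\{i:\beta_i>\alpha_i\}$. The number of fully supported ergodic central measures is*

1. *one, if $d=2$, $\beta_1>2\alpha_1$ and $\beta_2>2\alpha_2$;*
2. *zero, if $\emptyset\ne J\ne[d]$ and either $b_J<2$ or some $\beta_j=0$;*
3. *infinite in every other case.*

For example, consider Friedman's urn, which adds $\alpha$ balls of the drawn colour and $\beta$ of the other. The Frick–Petersen conclusion holds for its graph exactly when $\beta>2\alpha$.

**Theorem C (nonlinear urns).** *Let $f:[0,1]\to[0,1]$ be $C^1$, with $f'<0$ everywhere and*
$$|f'(1)|>f(1),\qquad |f'(0)|>1-f(0).$$
*Let $a_1,a_2>0$ and $z(x)=(x_1+a_1)/(|x|+a_1+a_2)$. On $\mathbb N_0^2$ use the weights $w_1=f\circ z$ and $w_2=1-w_1$. Then the law of the urn, $\phi\equiv1$, is the unique fully supported ergodic central measure.*

The theorem of [FP] is the case $f(z)=1-z$, $a_1=a_2=1$. By Theorem B, both inequalities are necessary when $f$ is affine.

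Section 8 applies Theorem A to random Stirling permutations, which lie exactly at the threshold.

## 2. Preliminaries

Let $\mathcal F_n=\sigma(\omega_1,\dots,\omega_n)$. The tail field $\mathcal T=\bigcap_n\sigma(X_n,X_{n+1},\dots)$ consists of the Borel sets invariant under finite permutations of coordinates. We use the following standard facts, valid for any positive weights (see [Dy] and [G, §2]).

- A central measure is ergodic if and only if it is trivial on $\mathcal T$.
- Every central measure is a mixture of ergodic ones.
- Distinct ergodic measures are mutually singular.

Under a central measure, $X_n$ is a Markov chain with
$$p_i(n):=\mu(\omega_{n+1}=i\mid\mathcal F_n)=w_i(X_n)Y_i(n),\qquad Y_i(n):=\frac{\phi(X_n+e_i)}{\phi(X_n)}.$$
If $\phi(x)=0$, then $\phi(y)=0$ for all $y\ge x$. Also, $\lim_nX_{n,i}$ is $\mathcal T$-measurable. Hence an ergodic measure is fully supported if and only if every colour almost surely occurs infinitely often.

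We use *Lévy's lemma* in the following form. If $Z_n\ge0$ is adapted and uniformly bounded, then almost surely $\sum Z_n$ and $\sum E[Z_n\mid\mathcal F_{n-1}]$ converge or diverge together. When they diverge, the ratio of their partial sums tends to 1.

## 3. Dominant colours

Call colour $i$ *dominant* for $\omega$ if
$$\sum_{l:\,\omega_l=i}\frac1{w_i(X_{l-1})}=\infty .$$
By Lévy's lemma this is almost surely equivalent to $\sum_nY_i(n)=\infty$.

The set $D(\omega)$ of dominant colours is $\mathcal T$-measurable, so it is almost surely constant under an ergodic measure. Since $w_j(X_{l-1})=O(l)$,
$$j\notin D(\omega)\ \Longrightarrow\ \sum_{l:\,\omega_l=j}\frac1l<\infty\ \Longrightarrow\ X_{n,j}=o(n). \tag{2}$$
In particular $D(\omega)\neq\emptyset$.

**Lemma 1.** *Let $i\ne j$ be almost surely dominant, with $\kappa_i,\kappa_j>0$. Then $\kappa_i\phi(x+e_i)=\kappa_j\phi(x+e_j)$ for all $x$.*

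*Proof.* Put $\tilde w_k=w_k+\alpha_k$ for $k\in\{i,j\}$, and $\tilde w_k=w_k+\beta_k$ otherwise. Then $w_k(x+e_i)=\tilde w_k(x)+\kappa_j\mathbf 1_{k=j}$, so
$$\phi(x+e_i)=\sum_k\tilde w_k(x)\phi(x+e_k+e_i)+\kappa_j\phi(x+e_i+e_j).$$
The same holds with $i$ and $j$ exchanged. In the difference $\psi(x)=\kappa_i\phi(x+e_i)-\kappa_j\phi(x+e_j)$ the last terms cancel, leaving
$$\psi(x)=\sum_k\tilde w_k(x)\psi(x+e_k).$$

We show that $\psi(x)\le0$. This is clear if $\phi(x+e_i)=0$. Otherwise iterate the last equation $N$ times, and use $\psi\le\kappa_i\phi(\cdot+e_i)$ at the endpoints. With $m=|x|+1$ this gives
$$\psi(x)\le\kappa_i\phi(x+e_i)\;E\Bigg[\prod_{\substack{m<l\le m+N\\ \omega_l=j}}\Big(1-\frac{\kappa_j}{w_j(X_{l-1})}\Big)\ \Bigg|\ X_m=x+e_i\Bigg].$$
The factors lie in $(0,1)$, and the product tends to 0 because $j$ is dominant. So $\psi\le0$, and by symmetry $\psi=0$. ∎

**Lemma 2.** *If $D=\{i\}$ almost surely and $\beta_i>2\alpha_i$, then almost surely every colour $j\ne i$ occurs finitely often.*

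*Proof.* Harmonicity at $X_n+e_j$ shows that
$$Y_j(n)\,\Pi_n,\qquad\text{where }\ \Pi_n=\prod_{l\le n}\frac{w_{\omega_l}(X_{l-1}+e_j)}{w_{\omega_l}(X_{l-1})}, \tag{3}$$
is a nonnegative martingale. It is therefore almost surely bounded.

Every factor of $\Pi_n$ is at least 1. By (2), $w_i(X_{l-1})=(\alpha_i+o(1))l$. So there is $s>2$ such that, for large $l$ with $\omega_l=i$, the factor $1+\beta_i/w_i(X_{l-1})$ is at least $1+s/l$. Since $\sum_{\omega_l\ne i}1/l<\infty$, we get $\liminf n^{-s}\Pi_n>0$.

Thus $p_j(n)=O(n^{1-s})$ is summable, and Lévy's lemma applies. ∎

**Lemma 3.** *Let $\beta_i>2\alpha_i$, and let $m_j\in\mathbb N_0$ for $j\ne i$. Exactly one central measure is carried by the set of sequences in which each $j\neq i$ occurs exactly $m_j$ times.*

*Proof.* Let $M=\sum m_j$. A step of colour $i$ at time $l$, preceded by $s$ steps of other colours, has weight $u(l,s)=c_i+\alpha_i(l-1)+\kappa_is$. On the given countable set define
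$$V(\omega)=\prod_{l\ge1}\frac{w_{\omega_l}(X_{l-1})}{u(l,M)} ;$$
all but finitely many factors equal 1. Any two sequences in the set differ by a finite permutation, so a probability measure on it is central if and only if it is proportional to $V$. It remains to prove $\sum_\omega V(\omega)<\infty$.

Let $t_1<\dots<t_M$ be the times of the other colours. The factor at a time $l$ of colour $i$ is $\prod_{s:\,t_s>l}u(l,s-1)/u(l,s)$. Each such quotient is at least $c_i/(c_i+\kappa_i)$, so inserting these quotients also at the times $t_1,\dots,t_M$ costs only a constant. Hence
$$V(\omega)\le C\prod_{s=1}^Mv_s(t_s),\qquad v_s(t)=\frac{t}{u(t,M)}\prod_{l<t}\Big(1-\frac{\kappa_i}{u(l,s)}\Big).$$
If $\alpha_i=0$, then $v_s$ decays exponentially. Otherwise $v_s(t)=O(t^{-\kappa_i/\alpha_i})$ with $\kappa_i/\alpha_i>1$. In both cases $v_s$ is summable. ∎

## 4. The continuous families

In this section the colours are $0,1,\dots,r$, and
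$$w_i(x)=c_i+b_i|x|-x_i,\qquad b_0\ge2,\quad b_1,\dots,b_r\ge1.$$
Put $\theta=1/(b_0-1)\in(0,1]$ and $H_n=\sum_{l\le n}l^{-\theta}$, so that $H_n\to\infty$. Let $\Omega_0$ be the set of sequences with $\sum_{\omega_l\ne0}1/l<\infty$.

**Proposition 4.** *Under every ergodic central measure carried by $\Omega_0$, almost surely $p_0(n)\to1$ and $X_{n,j}/H_n$ converges to a finite constant for each $j\ge1$. The vector of these constants gives a bijection from such measures onto $[0,\infty)^r$.*

The plan is to identify these measures with Gibbs measures. The passage from permutation symmetry to the Gibbs property is modelled on Georgii's theory of canonical Gibbs measures [Ge]. The uniqueness step adapts Dobrushin's coupling method [Do].

### The effect of changing one step

Let $\mathbf 0$ be the all-zero sequence, and let $\omega^{k\to i}$ be $\omega$ with its $k$th entry replaced by $i$. Define
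$$\delta_k(\omega,\omega')=\sum_{l:\,\omega_l\ne\omega'_l}\frac1{\max(k,l)},\qquad G_k=\{\omega:\delta_k(\omega,\mathbf 0)\le\tfrac12\}.$$
Give $\Omega_0$ the metric $\delta_1$. For $\omega\in\Omega_0$ we have $\delta_k(\omega,\mathbf 0)\to0$ as $k\to\infty$. Constants $C$ below never depend on times or on sequences.

**Lemma 5.** *For $\omega\in\Omega_0$ and $j\ge1$, the limit*
$$h_{k,j}(\omega)=\lim_{N\to\infty}N^{-\theta}\,\frac{W_N(\omega^{k\to j})}{W_N(\omega^{k\to0})}$$
*exists and is continuous on $\Omega_0$. Moreover:*

- *(a) $0<h_{k,j}\le Ck^{-\theta}$;*
- *(b) $k^\theta h_{k,j}(\omega)\to b_j\theta$ as $k\to\infty$, for each $\omega\in\Omega_0$;*
- *(c) $|h_{k,j}(\omega)-h_{k,j}(\omega')|\le Ck^{-\theta}\delta_k(\omega,\omega')$ for $\omega,\omega'\in G_k$.*

*Proof.* We may assume $\omega_k=\omega'_k=0$. Changing the $k$th entry to $j$ raises every later $w_0$ by 1, lowers every later $w_j$ by 1, and leaves the other weights unchanged. Therefore
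$$h_{k,j}(\omega)=k^{-\theta}\,\frac{w_j(X_{k-1})}{w_0(X_{k-1})}\,\exp\sum_{l>k}\tau_l(\omega), \tag{4}$$
provided the series converges, where
$$\tau_l=\mathbf 1_{\omega_l=0}\log\Big(1+\frac1{w_0(X_{l-1})}\Big)+\mathbf 1_{\omega_l=j}\log\Big(1-\frac1{w_j(X_{l-1})}\Big)-\theta\log\frac l{l-1}.$$
Here $w_j(X_{l-1})\ge c_j+X_{l-1,0}\ge c_j+1$. Also $w_0(X_{l-1})\ge c_0+(l-1)/\theta$, with equality for $\mathbf 0$. Hence $\tau_l(\omega)\le\tau_l(\mathbf 0)=O(l^{-2})$ and $w_j/w_0\le C$. This gives the upper bound in (a).

Let $l>L\ge k$ and $\omega,\omega'\in G_L$. For both sequences $X_{l-1,0}\ge(l-1)/2$, so both $w_0$ and $w_j$ are at least $(l-1)/2$. If $\Delta_l$ is the number of disagreements before time $l$, then
$$|\tau_l(\omega)-\tau_l(\omega')|\le C\big(l^{-1}\mathbf 1_{\omega_l\ne\omega'_l}+l^{-2}\Delta_l\big).$$
Summing gives
$$\sum_{l>L}|\tau_l(\omega)-\tau_l(\omega')|\le C\delta_L(\omega,\omega'). \tag{5}$$

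With $\omega'=\mathbf 0$ and $L$ large, (5) gives absolute convergence in (4), and so existence and positivity. A sequence sufficiently close to $\omega$ agrees with it up to a large time $L$ and lies in $G_L$, so (5) also gives continuity.

For (b), take $L=k$ and $\omega'=\mathbf 0$, and note that $w_j(X_{k-1})/w_0(X_{k-1})\to b_j\theta$.

For (c), take $L=k$. The quotients in (4) differ by at most $C\Delta_k/k\le C\delta_k(\omega,\omega')$, and the exponents are bounded above. ∎

For $\zeta\in[0,\infty)^r$, call a probability measure on $\Omega_0$ *$\zeta$-Gibbs* if
$$E[F;\ \omega_k=j]=\zeta_j\,E[F\,h_{k,j};\ \omega_k=0] \tag{6}$$
for all $k$, all $j\ge1$, and all bounded $F$ not depending on $\omega_k$. It suffices to check this for $F$ depending on finitely many coordinates. Equivalently, the conditional law of $\omega_k$ given all other coordinates is
$$\gamma_k(j\mid\omega)=\frac{\zeta_jh_{k,j}(\omega)}{1+\sum_{i\ge1}\zeta_ih_{k,i}(\omega)}\qquad(j\ge1).$$
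From now on $C$ may depend on $\zeta$.

### Proof of Proposition 4

**Step 1. Under a $\zeta$-Gibbs measure, $p_0(n)\to1$ and $X_{n,j}/H_n\to b_j\theta\zeta_j$ almost surely.**

By (a) and (b), $n^\theta\gamma_n(j\mid\omega)\to b_j\theta\zeta_j$ boundedly. Dominated convergence for conditional expectations (Hunt's lemma) gives
$$n^\theta p_j(n-1)=E\big[n^\theta\gamma_n(j\mid\cdot)\,\big|\,\mathcal F_{n-1}\big]\to b_j\theta\zeta_j\quad\text{almost surely.}$$
Now apply Lévy's lemma.

**Step 2. Every ergodic central measure $\mu$ carried by $\Omega_0$ is $\zeta$-Gibbs for some $\zeta$.**

Fix $j\ge1$ and write $h_k=h_{k,j}$. Suppose $k<l$, $\omega_k=j$ and $\omega_l=0$. Swapping these two entries multiplies $W_N(\omega)$, for every $N\ge l$, by the same factor $h_l(\omega^{k\to0})/h_k(\omega)$. So centrality gives, for bounded $U$ invariant under this swap,
$$E\big[U\,h_l(\omega^{k\to0});\ \omega_k=j,\ \omega_l=0\big]=E\big[U\,h_k(\omega^{l\to0});\ \omega_k=0,\ \omega_l=j\big]. \tag{7}$$

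Let $L\ge k$, and let $F$ depend only on the first $L$ coordinates and not on $\omega_k$. Put $A_N=b_j\theta H_N$. Apply (7) with $U=F/(A_N+X_{N,j})$ and sum over $L<l\le N$. Pointwise on $\Omega_0$,
$$\sum_{\substack{L<l\le N\\\omega_l=0}}h_l(\omega^{k\to0})=A_N+o(A_N),\qquad \sum_{\substack{L<l\le N\\\omega_l=j}}h_k(\omega^{l\to0})=h_k(\omega)X_{N,j}+o(A_N+X_{N,j}).$$
The first relation follows from (b), because the nonzero entries have density zero. The second follows from continuity of $h_k$.

By (a), both sums are at most $C(A_N+X_{N,j})$. With $Q_N=A_N/(A_N+X_{N,j})$, bounded convergence yields
$$E[FQ_N;\ \omega_k=j]-E[Fh_k(1-Q_N);\ \omega_k=0]\to0 .$$

Choose a subsequence along which $EQ_N\to q$. Since $Q_N$ is a function of $X_N$ and $\mathcal T$ is trivial, reverse martingale convergence gives $E[ZQ_N]\to q\,EZ$ along it, for every bounded $Z$. Thus, for all $k$ and $F$,
$$q\,E[F;\ \omega_k=j]=(1-q)\,E[Fh_k;\ \omega_k=0].$$
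Taking $F=1$ and $k$ with $\mu(\omega_k=0)>0$ shows that $q\ne0$. So (6) holds with $\zeta_j=(1-q)/q$.

**Step 3. Two ergodic $\zeta$-Gibbs measures $\mu,\mu'$ are equal.**

Couplings of $\mu$ and $\mu'$ form a weakly compact set, for the product topology on sequences. Choose one minimising $\sum_k2^{-k}\varepsilon_k$, where $\varepsilon_k=P(\omega_k\ne\omega'_k)$.

Resample $(\omega_k,\omega'_k)$ from a maximal coupling of $\gamma_k(\cdot\mid\omega)$ and $\gamma_k(\cdot\mid\omega')$. This preserves both marginals and every $\varepsilon_l$ with $l\ne k$. By minimality and (c),
$$\varepsilon_k\le E\|\gamma_k(\cdot\mid\omega)-\gamma_k(\cdot\mid\omega')\|_{TV}\le Ck^{-\theta}\sum_l\frac{\varepsilon_l}{\max(k,l)}+\mu(G_k^c)+\mu'(G_k^c). \tag{8}$$

By (a), $\mu(\omega_l\ne0\mid\mathcal F_{l-1})\le Cl^{-\theta}$. Successive conditioning gives
$$\mu(G_k^c)\le e^{-k/2}E\,e^{k\delta_k(\omega,\mathbf 0)}\le\exp\Big(-\frac k2+Ck\sum_l\frac{l^{-\theta}}{\max(k,l)}\Big)=e^{-k/2+o(k)},$$
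and likewise for $\mu'$.

Consequently, if $\varepsilon_k=O(k^{-a})$ with $0<a<1$, then (8) gives $\varepsilon_k=O(k^{-a-\theta})$. Initially $\varepsilon_k=O(k^{-\theta})$. After finitely many iterations we may take $a=1-\theta/2$, and so $\sum\varepsilon_k<\infty$.

Hence for some $N$, with positive probability, $\omega$ and $\omega'$ agree after time $N$. On this event, set the first $N$ entries of both to 0, obtaining a common sequence. By (6), setting an entry to 0 maps a Gibbs measure to a measure absolutely continuous with respect to it. So the law of the common sequence is a nonzero measure absolutely continuous with respect to both $\mu$ and $\mu'$. These ergodic measures are then not mutually singular, and so they are equal.

**Step 4. For every $\zeta$ there is a central $\zeta$-Gibbs measure.**

Suppose $\omega$ has finitely many nonzero entries, $m_j$ of colour $j$ and $m$ in all. With $0^0=1$, put
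$$V(\omega)=\prod_j\zeta_j^{m_j}\cdot\lim_{M\to\infty}M^{-\theta m}\frac{W_M(\omega)}{W_M(\mathbf 0)}.$$
By Lemma 5 the limit exists, and $V(\omega^{k\to j})=\zeta_jh_{k,j}(\omega)V(\omega^{k\to0})$.

Let $\mu_N$ be the probability measure proportional to $V$ on the sequences vanishing after time $N$. It satisfies (6) for $k\le N$. On these sequences $V/W_N$ depends only on $X_N$, so $\mu_N$ satisfies the centrality condition for cylinders of length at most $N$.

Since $\mu_N(\omega_l\ne0)\le Cl^{-\theta}$, the function $\sum_{\omega_l\ne0}l^{\theta/2-1}$ has expectation bounded uniformly in $N$. Its sublevel sets are compact in $(\Omega_0,\delta_1)$, so $(\mu_N)$ is tight. Any limit point is central. It satisfies (6) because $h_{k,j}$ is bounded and continuous.

**Conclusion.** Steps 1 and 2 give the stated limits and show that they determine $\zeta$. Step 3 gives injectivity. By Step 1, almost every ergodic component of the measure in Step 4 is carried by $\Omega_0$ and has limits $b_j\theta\zeta_j$. This gives surjectivity. ∎

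## 5. Proof of Theorem A

Dividing $w_i$ by $\kappa_i$ and multiplying $\phi(x)$ by $\prod_i\kappa_i^{x_i}$ leaves the central measures unchanged. So assume $w_i(x)=c_i+b_i|x|-x_i$. We determine the ergodic measures with a given dominant set $S$.

**The case $b_S<2$.** Here $S=\{i\}$, because every $b_i\ge1$. By Lemma 2 and ergodicity, each other colour occurs a constant finite number of times. By Lemma 3, each choice of these numbers gives exactly one central measure. That measure is ergodic by its uniqueness, and its dominant set is $\{i\}$.

**The case $b_S\ge2$.** Merge the colours of $S$ into one colour $0$, and write $\bar x$ for the merged vector. The merged weight
$$w_0(\bar x)=\sum_{i\in S}w_i(x)=\sum_{i\in S}c_i+b_S|x|-\bar x_0$$
has the form used in Section 4, with $\theta=1/(b_S-1)$. If $S=[d]$, then $r=0$ and Proposition 4 holds trivially.

Let $\mu$ be ergodic with dominant set $S$. By Lemma 1, $\phi(x)=\bar\phi(\bar x)$ for some function $\bar\phi$. This function is harmonic for the merged weights, and its measure $\bar\mu$ is the image of $\mu$. So $\bar\mu$ is ergodic, and by (2) it is carried by $\Omega_0$.

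Since $H_n$ is asymptotic to a positive multiple of $g_S(n)$, Proposition 4 gives the limits $\xi_j$. They determine $\bar\phi$, and hence $\mu$.

We next compute the frequencies. For $i\in S$,
$$p_i(n)=\frac{w_i(X_n)}{w_0(\bar X_n)}\,p_0(n)=\theta\Big(b_i-\frac{X_{n,i}}n\Big)+o(1).$$
The martingale strong law gives $X_{n,i}=\sum_{l<n}p_i(l)+o(n)$. Therefore $Z_n=\sum_{l<n}p_i(l)-nb_i/b_S$ satisfies
$$Z_{n+1}=(1-\theta/n)Z_n+o(1).$$
It follows that $Z_n=o(n)$, so $X_{n,i}/n\to b_i/b_S$.

Conversely, given $\xi\in\Xi_S$, take the corresponding $\bar\phi$ from Proposition 4. Then $\phi(x)=\bar\phi(\bar x)$ is harmonic, and its measure has the limits $\xi$. Under this measure no $j\notin S$ is dominant, since $w_j(X_l)\sim b_jl$ and $\sum_{\omega_l=j}1/l<\infty$. The variables $Y_i(n)$ coincide for $i\in S$, and $D\ne\emptyset$, so $D=S$ almost surely. Almost every ergodic component therefore has dominant set $S$ and limits $\xi$.

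We have shown that the ergodic measures correspond bijectively to the pairs $(S,\xi)$ and have the stated asymptotics. Different pairs have incompatible asymptotics. Uniqueness among all central measures now follows from ergodic decomposition. ∎

## 6. Proof of Theorem B

**The case $J=[d]$.** Apply Theorem A. The measure with $S=[d]$ is fully supported, and the measures with $b_S<2$ are not. A proper subset $S$ with $b_S\ge2$ gives a continuum of fully supported measures, by taking all $\xi_j>0$. No such subset exists exactly when $d=2$ and $b_1,b_2<2$.

From now on assume $J\ne[d]$.

**Nonexistence in case 2.** Suppose $\mu$ is fully supported and ergodic. Take $i\in J$ and $j\notin J$. If $x_i\ge1$ and $x'=x-e_i+e_j$, then harmonicity at $x'$ reads
$$\phi(x')=\sum_kw_k(x)\phi(x'+e_k)+\kappa_i\phi(x+e_j)-\kappa_j\phi(x'+e_j).$$
Condition on $\omega_1=i$, and put $R_n=\phi(X_n-e_i+e_j)/\phi(X_n)\ge0$ for $n\ge1$. Since $\kappa_j\le0$,
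$$E[R_{n+1}\mid\mathcal F_n]\le R_n-\kappa_iY_j(n).$$
Thus $\sum_nY_j(n)<\infty$ with positive probability. By ergodicity, $D\subseteq J$.

If $b_J<2$, then $D=J=\{i\}$ with $\beta_i>2\alpha_i$, and Lemma 2 contradicts full support.

If some $\beta_j=0$, then $j\notin J$ and $w_j=c_j+\alpha_jx_j$. Colour $j$ occurs infinitely often and $\sum_m1/(c_j+\alpha_jm)=\infty$, so $j$ is dominant. This contradicts $D\subseteq J$.

**Infinitely many in the remaining cases.** Here either $J=\emptyset$, or $b_J\ge2$ and all $\beta_j>0$. We use a time-inhomogeneous variant of the Athreya–Karlin embedding [AK].

Put $s_i=\kappa_i$ for $i\in J$, and choose any $s_j>0$ for $j\notin J$. Let
$$u_i(t)=\frac1{s_i-\kappa_it},\qquad 0\le t<T,$$
where $T=\infty$ if $J=\emptyset$ and $T=1$ otherwise. Run the Markov process from $0$ that jumps from $x$ to $x+e_i$ at rate $w_i(x)u_i(t)$. Let $N(t)$ count its jumps. The rates grow at most linearly in $x$, so there is no explosion before $T$.

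We claim that every colour has infinite integrated rate, and hence occurs infinitely often. If $J=\emptyset$ or $i\in J$, this holds because $\int_0^Tu_i=\infty$.

It remains to treat $j\notin J$ when $J\ne\emptyset$. The colours in $J$ have total rate at least
$$\frac{c+(b_J-1)N(t)}{1-t}\ge\frac{c+N(t)}{1-t},\qquad c=\sum_{i\in J}\frac{c_i}{\kappa_i}.$$
In the time $v=-\log(1-t)$, the process $N$ thus dominates the pure birth process with rates $c+n$. That process is almost surely asymptotic to a positive random multiple of $e^v$. So $\int_0^1N(t)\,dt=\infty$. Since $w_j\ge\beta_jN$ and $u_j$ is bounded below, the claim follows.

Because $(\log u_i)'=\kappa_iu_i$, the density for the first $n$ jumps to have colours $\omega_1,\dots,\omega_n$ at times $t_1<\dots<t_n$ simplifies to
$$W_n(\omega)\prod_iu_i(t_n)^{X_{n,i}}\,\exp\Big(-\int_0^{t_n}\sum_i\big(c_i+\beta_iN(t)\big)u_i(t)\,dt\Big).$$
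Integrating over the times shows that the law $\nu_s$ of the colour sequence is central. By the claim, it is a mixture of fully supported ergodic measures.

Fix $j\notin J$ and let $s_j\downarrow0$, keeping the other parameters fixed. Then $\int_0^\epsilon u_j\to\infty$ for every $\epsilon>0$, so $\nu_s(\omega_1=j)\to1$. If there were only finitely many fully supported ergodic measures, this probability would be bounded away from 1. ∎

## 7. Proof of Theorem C

Let $\mu$ be a central measure under which both colours almost surely occur infinitely often. We show that $\phi\equiv1$.

The process (3) is a martingale for arbitrary positive weights; take $j=2$. On the event $\sum_{\omega_l=2}1/l<\infty$ we have $z(X_l)\to1$ and $z(X_l)-z(X_l+e_2)\sim1/l$.

Since $|f'(1)|>f(1)$, the factors of $\Pi_n$ at steps of colour 1 are eventually at least $1+s/l$, for some $s>1$. Since $f(1)<1$, those at steps of colour 2 are $1-O(1/l)$. Hence $p_2(n)\le Y_2(n)=O(n^{-s})$ on this event, and colour 2 occurs finitely often. So the event is null. The same argument applies to colour 1, and therefore
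$$\sum_{\omega_l=1}\frac1l=\sum_{\omega_l=2}\frac1l=\infty\quad\text{almost surely.} \tag{9}$$

Since $w_1+w_2=1$, the function $\psi(x)=\phi(x+e_1)-\phi(x+e_2)$ satisfies
$$\psi(x)=w_1(x+e_1)\psi(x+e_1)+w_2(x+e_2)\psi(x+e_2).$$
Since $\max f'<0$, there is $\epsilon\in(0,1)$ with
$$w_2(x+e_2)\le\Big(1-\frac{\epsilon}{|x|+2}\Big)w_2(x+e_1).$$
The iteration in Lemma 1 now applies, with the product $\prod_{\omega_l=2}(1-\epsilon/l)$, which tends to 0 by (9). So $\psi\le0$, and by symmetry $\psi=0$. Thus $\phi$ is constant on each level, and harmonicity gives $\phi\equiv1$.

Finally, both colours do occur infinitely often under the urn law. Otherwise $p_2(n)\to1-f(1)>0$ while colour 2 occurs finitely often, or $p_1(n)\to f(0)>0$ while colour 1 does, contrary to Lévy's lemma. The urn law is therefore the only central measure with this property. So it is ergodic, and it is the only fully supported ergodic measure. ∎

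## 8. Random Stirling permutations

A Stirling permutation of order $n$ [GS] is an arrangement of $1,1,\dots,n,n$ in which the entries between the two copies of each $i$ exceed $i$. Pad it with 0 at both ends. Each of its $2n+1$ gaps is then an ascent, a plateau or a descent. A random sequence of such permutations is *coherent* if deleting the largest pair from each one gives the preceding one.

Inserting the next pair into a gap replaces that gap by one gap of each type, as in Janson's urn model [Ja]. Coherent laws under which the probability of a permutation depends only on the three counts are therefore the central measures for $d=3$, $c_i=\beta_i=1$, $\alpha_i=0$. Theorem A classifies them.

The direct analogue of the problem in [FP] lets the probability depend only on $n$ and the number of descents. Let colour 2 be insertion into a descent and colour 1 any other insertion. Then
$$n=|x|+1,\qquad \mathrm{des}=1+x_1,\qquad w_1=2+x_1+2x_2,\qquad w_2=1+x_1.$$
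Thus $(b_1,b_2)=(2,1)$, and Theorem A gives the following.

**Corollary.** *The extreme coherent laws on Stirling permutations whose probabilities depend only on the order and the number of descents are:*

- *the uniform law;*
- *for each integer $m\ge1$, one law with $\mathrm{des}\to m$;*
- *for each real $\xi\ge0$, one law with $(n-\mathrm{des})/\log n\to\xi$.*

*Every law of the last type with $\xi>0$ is fully supported.*

These last laws are explicit. With $(a)_m$ the rising factorial, put
$$M(a,b)=\sum_{m\ge0}\frac{(a)_m\,\xi^m}{m!\,\Gamma(b+m)} .$$
Comparing coefficients of powers of $\xi$ gives
$$M(a,b)=(b-\xi)M(a+2,b+1)+\xi(a+1-b+\xi)M(a+2,b+2).$$
Hence we obtain a coherent law by giving each permutation of order $n$ with $k$ descents the probability
$$\xi^{\,n-k}\,\frac{M(2n,\ 2n+1-k+\xi)}{M(2,\ 2+\xi)}.$$
For these arguments $a/b\le2$, so $\Gamma(b)M(a,b)=e^{\xi a/b}+o(1)$ uniformly in $k$ as $n\to\infty$. This gives first $p_2(n)=O(1/n)$, hence $k/n\to1$, and then $p_2(n)\sim\xi/n$. By Lévy's lemma and Theorem A, this is the law with parameter $\xi$.
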